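# A short proof of Pauly's theorem on the finitary part of the tree pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly proved that the $j$-finitary part of the tree pigeonhole principle $\mathrm{TT}^1_k$ is the ordinary pigeonhole principle $\mathrm{RT}^1_{\min\{j,k\}}$. We give a short, self-contained proof that treats all $j$ and $k$ at once. A single compactness argument replaces the combinatorics of commit trees, and no auxiliary Weihrauch degrees are used. The proof also applies to the indivisibility of the Rado graph.

## 1. Introduction

We identify $k$ with $\{0,\dots,k-1\}$. We write $\sigma\preceq\tau$ if the binary string $\tau$ extends $\sigma$, possibly with equality. A *copy* is a map $h:2^{<\omega}\to2^{<\omega}$ such that
$$h(u)b\preceq h(ub)\qquad\text{for all strings }u\text{ and bits }b. \tag{1}$$
It lies *above* $\sigma$ if all its values extend $\sigma$. We consider two problems.

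* $\mathrm{TT}^1_k$: given $c:2^{<\omega}\to k$, find a copy whose values all have the same colour.
* $\mathrm{RT}^1_k$: given $r:\mathbb N\to k$, find a value that $r$ takes infinitely often.

Section 3 covers the other usual formulations of $\mathrm{TT}^1_k$, including the indivisibility of $\mathbb Q$.

A problem $P$ is *Weihrauch reducible* to $Q$, written $P\le_{\mathrm W}Q$, if there are Turing functionals $\Phi,\Psi$ with the following property. For every (name of an) instance $p$ of $P$, the output $\Phi(p)$ is an instance of $Q$, and $\Psi(p,q)$ solves $p$ whenever $q$ solves $\Phi(p)$. The *$j$-finitary part* $\operatorname{Fin}_j(Q)$, introduced by Cipriani and Pauly [3], is the greatest Weihrauch degree below $Q$ that contains a problem with codomain $j$.

**Theorem** (Pauly [7]). *For all $j,k\in\mathbb N$,*
$$\operatorname{Fin}_j(\mathrm{TT}^1_k)\equiv_{\mathrm W}\mathrm{RT}^1_{\min\{j,k\}}.$$

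### Previous work

The tree pigeonhole principle is due to Chubb, Hirst and McNicholl [2]. Dzhafarov, Solomon and Valenti [4] showed that, when no bound on the number of colours is supplied, its first-order part is the ordinary pigeonhole principle. Gill [5] showed that the indivisibility of $\mathbb Q$ cannot solve closed choice on $\mathbb N$, and proposed studying its finitary part.

The only earlier proof of the Theorem that I know is Pauly's. It has two cases.

* For $j\le k$, it reduces $\mathrm{TT}^1_k$ to a power of total closed choice $\mathrm{TC}_{\mathbb N}$ and determines the finitary parts of $\mathrm{TC}_{\mathbb N}^*$.
* For $j>k$, it introduces unitary commit trees, layered commit trees and their condensations. These are trees whose vertices are labelled by finite trees. A Ramsey lemma and an extendibility lemma for them yield a reduction to König's lemma $\mathrm{KL}$. The proof then invokes the theorem $\operatorname{Fin}_k(\mathrm{KL})\equiv_{\mathrm W}\mathrm{RT}^1_k$ of Pauly, Pradic and Soldà [8].

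### What is new

The contribution is the proof in Section 2. It consists of three short lemmas and a two-step algorithm that writes down the pigeonhole instance directly. It has no case distinction between $j\le k$ and $j>k$. It uses no commit trees, no condensation, and no result about $\mathrm{TC}_{\mathbb N}$ or $\mathrm{KL}$. The only outside fact it needs is that a countable product of finite spaces is compact. Section 3 derives the same result for the Rado graph, which I have not seen stated before.

Several ideas are borrowed. Finite copies on which $\Psi$ has already halted are used in [4] and [7]. The plan of storing one answer per colour, while spending a finite reserve, is Pauly's. Lemma 1 is an effective form of the usual density proof of the tree pigeonhole principle, and is in substance known from [7, 8]. The partition relation in Section 2.3 is a bounded form of the largeness of Monin and Patey [6]. The new step is to measure the reserve by this relation. The Ramsey-type step then becomes the immediate observation (b) below.

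## 2. The proof

If $j=0$ or $k=0$, both sides are the problem with no instances. So let $j,k\ge1$ and $m=\min\{j,k\}$.

The problem $\mathrm{RT}^1_m$ takes its values in $j$. It reduces to $\mathrm{TT}^1_k$: given $r$, colour $\sigma$ by $r(|\sigma|)$ and return the colour of a monochromatic copy. It remains to show that every $P\le_{\mathrm W}\mathrm{TT}^1_k$ with codomain $j$ reduces to $\mathrm{RT}^1_m$.

### 2.1 Dense colours

Given a colouring of $2^{<\omega}$, a colour is *dense above* $\tau$ if every extension of $\tau$ has an extension of that colour. It is then dense above every extension of $\tau$. There is also a copy of that colour above $\tau$, obtained by choosing values one at a time to satisfy (1). A colour is *somewhere dense above* $\sigma$ if it is dense above some $\tau\succeq\sigma$.

**Lemma 1.** *Let $e$ be a colouring of $2^{<\omega}$ with finitely many colours. Uniformly in $e$, $\sigma$ and $s$, one can compute a colour $e_s(\sigma)$ with the following property: for each $\sigma$ and all sufficiently large $s$, the colour $e_s(\sigma)$ is somewhere dense above $\sigma$. In particular, some colour is somewhere dense above $\sigma$.*

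*Proof.* Put
$$E(\tau)=\{e(\rho):\rho\succeq\tau\},\qquad E_s(\tau)=\{e(\rho):\rho\succeq\tau,\ |\rho|\le s\}.$$
Start at $\sigma$. As long as possible, move from the current string $\tau$ to its length-lexicographically first extension $\tau'$ with $E(\tau')\subsetneq E(\tau)$. This walk stops at some $\tau^*$, and every colour in $E(\tau^*)$ is dense above $\tau^*$.

The same walk with $E_s$ in place of $E$ is computable, because a move exists exactly when $|\tau|\le s$. Let $e_s(\sigma)$ be the colour of its endpoint. For large $s$, the maps $E_s$ and $E$ agree on all strings of length at most $|\tau^*|$. The second walk then passes through $\tau^*$, so $e_s(\sigma)\in E(\tau^*)$. ∎

### 2.2 What the reduction provides

Let $P$ have codomain $j$, and let $\Phi,\Psi$ witness $P\le_{\mathrm W}\mathrm{TT}^1_k$. Fix an instance $p$ of $P$ and put $c=\Phi(p)$. All computations below are uniform in $p$.

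Call $x<j$ *correct* if it solves $p$. A *type* is a pair $(i,x)\in k\times j$, consisting of a colour and an answer.

**Lemma 2.** *For each string $\sigma$ one can compute a type $e(\sigma)$ and a nonempty finite set $L(\sigma)$ of extensions of $\sigma$ such that the following holds. If $e(\sigma)=(i,x)$, and a type $(i,y)$ is somewhere dense above every member of $L(\sigma)$, then $x$ is correct.*

Density of types always refers to this colouring $e$. The lemma allows $y\ne x$, which is why one answer per colour will suffice.

*Proof.* A *finite copy* is a map $h:2^{\le n}\to2^{<\omega}$ satisfying (1) for $|u|<n$. Its *tips* are the strings $h(u)b$ with $|u|=n$ and $b<2$.

Search for a finite copy $h_\sigma$ above $\sigma$, of a single $c$-colour $i$, such that $\Psi(p,h_\sigma)$ outputs some $x<j$ without querying $h_\sigma$ outside its domain. The search succeeds: by Lemma 1 there is a $c$-monochromatic copy above $\sigma$, and $\Psi$ answers after reading a finite part of it. Put $e(\sigma)=(i,x)$, and let $L(\sigma)$ be the set of tips of $h_\sigma$.

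Suppose $(i,y)$ is somewhere dense above each tip. Every string $\rho$ of type $(i,y)$ has an extension of $c$-colour $i$, namely the root of $h_\rho$. So the $c$-colour $i$ is also somewhere dense above each tip, and there is a copy of colour $i$ above each tip. Attaching these copies extends $h_\sigma$ to a full copy $h$ of colour $i$. Hence $x=\Psi(p,h)$ is correct. ∎

From now on we use only $e$ and $L$.

### 2.3 A partition relation

A set $X$ of strings *supports* a type $t$ if there is a $\sigma$ with $e(\sigma)=t$ such that every member of $L(\sigma)$ has an extension in $X$.

For a finite set $Y$ of strings, a set $G$ of types and $N\ge1$, write
$$Y\to(G)_N$$
if every partition of $Y$ into $N$ (possibly empty) parts has a nonempty part that supports every type in $G$. Two properties are immediate.

**(a)** The relation is decidable from $p$, since only prefixes of members of $Y$ can serve as $\sigma$.

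**(b)** If $Y\to(G)_{MN}$ and $Y$ is partitioned into $M$ parts, then some part $Y'$ satisfies $Y'\to(G)_N$. Otherwise, counterexample partitions of the $M$ parts would combine into one for $Y$.

**Lemma 3.** *Suppose $Y\to(G)_N$, and the type $t$ is somewhere dense above every member of $Y$. Then $2^{\le s}\to(G\cup\{t\})_N$ for all sufficiently large $s$.*

*Proof.* Let $d:2^{<\omega}\to N$ be any colouring. For each $\sigma\in Y$, take an extension above which $t$ is dense. By Lemma 1, take a further extension $\tau_\sigma$ above which some $d$-colour $a_\sigma$ is dense. Since $Y\to(G)_N$, there is an $a<N$ such that $Y_a=\{\sigma\in Y:a_\sigma=a\}$ is nonempty and supports every type in $G$.

Every member of $Y_a$ has an extension in $d^{-1}(a)$, so $d^{-1}(a)$ supports every type in $G$. It also supports $t$. Indeed, take $\sigma\in Y_a$ and $\rho\succeq\tau_\sigma$ with $e(\rho)=t$. Every member of $L(\rho)$ extends $\tau_\sigma$, and so has an extension in $d^{-1}(a)$.

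Thus every $d$ has a colour class that supports every type in $G\cup\{t\}$, and finitely many values of $d$ witness this. The space of all colourings $d$ is compact, so for all sufficiently large $s$ the values on $2^{\le s}$ suffice for every $d$. ∎

### 2.4 The algorithm

Let $M=jk$ be the number of types. We maintain a partial function $g$ from $k$ to $j$, viewed as a set of types, and a finite set $Y$ of strings, such that
$$Y\to(g)_{M^{k+1-|g|}}. \tag{2}$$
Initially $g=\varnothing$ and $Y$ contains only the empty string, so (2) holds. At stage $s=0,1,2,\dots$ we perform two steps.

> **Step 1.** If some type $(i,x)$ with $i\notin\operatorname{dom}g$ satisfies
> $$2^{\le s}\to(g\cup\{(i,x)\})_{M^{k-|g|}},$$
> add the first such type to $g$ and replace $Y$ by $2^{\le s}$.
>
> **Step 2.** Using Lemma 1, partition the current $Y$ into the $M$ sets $Y_t=\{\sigma\in Y:e_s(\sigma)=t\}$. Take the first type $t=(i,y)$ such that
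> $$Y_t\to(g)_{M^{k-|g|}}. \tag{3}$$
> If $i\in\operatorname{dom}g$, print $g(i)$.

Step 1 preserves (2). The type required in Step 2 exists by (2) and (b). Both steps are effective by (a).

**Claim.** *At every sufficiently late stage, the algorithm prints a correct answer.*

*Proof.* Step 1 acts at most $k$ times, so $g$ and $Y$ reach final values. Since $Y$ is finite, at every sufficiently late stage $s$ the type $e_s(\sigma)$ is somewhere dense above $\sigma$ for all $\sigma\in Y$. Consider such a stage, with $g$ and $Y$ final, and let $t=(i,y)$ be the type chosen in Step 2. Then $t$ is somewhere dense above every member of $Y_t$.

If $i\notin\operatorname{dom}g$, then (3) and Lemma 3 show that Step 1 acts again at a later stage, a contradiction. So $i\in\operatorname{dom}g$, and $g(i)$ is printed.

By (3), $Y_t$ supports $(i,g(i))$. That is, there is a $\sigma$ with $e(\sigma)=(i,g(i))$ such that every member of $L(\sigma)$ has an extension in $Y_t$. Hence $(i,y)$ is somewhere dense above every member of $L(\sigma)$. By Lemma 2, $g(i)$ is correct. ∎

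The printed sequence is therefore infinite, and any answer printed infinitely often is correct. All its terms lie in the range of the final $g$, which has at most $m=\min\{j,k\}$ elements.

Number the distinct printed answers $0,1,\dots$ in order of first appearance. Replacing each term by its number gives an instance of $\mathrm{RT}^1_m$. Given a solution to that instance, rerun the algorithm on $p$ and return the answer with that number. This shows $P\le_{\mathrm W}\mathrm{RT}^1_m$ and proves the Theorem. ∎

## 3. Complements

### Other formulations

In [2, 4], a solution to $\mathrm{TT}^1_k$ is a monochromatic set isomorphic to $(2^{<\omega},\preceq)$ as a partial order. In the indivisibility problem for $\mathbb Q$, a solution is a monochromatic set of order type $\mathbb Q$. For the latter, we may identify $\mathbb Q$ computably with $2^{<\omega}$, ordered by $\sigma0\rho<\sigma<\sigma1\rho'$.

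A copy $h$ is an embedding for both orders. Its range is computable from $h$, because $|h(u)|\ge|u|$. So both problems reduce to $\mathrm{TT}^1_k$ as defined here. Colouring by length reduces $\mathrm{RT}^1_k$ to each of them. The Theorem therefore holds for both.

### Uniformity

The algorithm is uniform in $j$, $k$ and indices for $\Phi$ and $\Psi$. So it also gives Pauly's corollary
$$\operatorname{Fin}(\mathrm{TT}^1_k):=\bigsqcup_j\operatorname{Fin}_j(\mathrm{TT}^1_k)\equiv_{\mathrm W}\mathrm{RT}^1_k.$$

### The Rado graph

Let $R$ be a computable presentation of the Rado graph on $\mathbb N$. For a finite $A\subseteq\mathbb N$, a vertex $v\notin A$ *realizes* $\pi:A\to2$ if its neighbours in $A$ are exactly the members of $\pi^{-1}(1)$. We use three standard facts (see [1]).

* A set $S\subseteq\mathbb N$ induces a graph isomorphic to $R$ if and only if every $\pi:A\to2$ with $A\subseteq S$ finite is realized in $S$.
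* For each string $\sigma$, viewed as a map $|\sigma|\to2$, the set $V_\sigma$ of vertices realizing $\sigma$ induces a graph isomorphic to $R$.
* Every finite colouring of the vertices of $R$ has a monochromatic set inducing a graph isomorphic to $R$.

Let $\mathrm{Ind}R_k$ be the problem of finding the characteristic function of such a monochromatic set, given $c:\mathbb N\to k$.

**Corollary.** $\operatorname{Fin}_j(\mathrm{Ind}R_k)\equiv_{\mathrm W}\mathrm{RT}^1_{\min\{j,k\}}$ *for all $j,k\ge1$.*

*Proof.* The lower bound holds because solutions are infinite. For the upper bound, it suffices to prove Lemma 2 for a reduction $\Phi,\Psi$ to $\mathrm{Ind}R_k$. Sections 2.3 and 2.4 then apply unchanged.

Given $\sigma$, search for an $\ell>|\sigma|$ and a nonempty set $F_\sigma\subseteq V_\sigma\cap[0,\ell)$, of a single $c$-colour $i$, such that $\Psi(p,F_\sigma)$ outputs some $x<j$ and queries $F_\sigma$ only below $\ell$. The search succeeds by the second and third facts. Put $e(\sigma)=(i,x)$, and let $L(\sigma)$ consist of all extensions of $\sigma$ of length $\ell$.

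Suppose that for each $\lambda\in L(\sigma)$ the type $(i,y)$ is dense above some $\tau_\lambda\succeq\lambda$. We may assume that all the $\tau_\lambda$ have the same length $n\ge\ell$. Put
$$S=F_\sigma\cup\{v\ge n:c(v)=i\}.$$
Let $A\subseteq S$ be finite and let $\pi:A\to2$. Since $F_\sigma\subseteq[\,|\sigma|,\ell)$, some $\lambda\in L(\sigma)$ agrees with $\pi$ on $A\cap F_\sigma$. The other members of $A$ are at least $n$, so some $\rho\succeq\tau_\lambda$ extends $\pi$. By density we may take $e(\rho)=(i,y)$. Any $v\in F_\rho$ then has colour $i$, satisfies $v\ge|\rho|\ge n$, and realizes $\pi$.

By the first fact, $S$ is a solution for $c$. Since $S\cap[0,\ell)=F_\sigma$, the answer $x=\Psi(p,S)$ is correct. ∎
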